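\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\W}{\mathbf W}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}

\title{A sharp bound for the $L^2$-norm of the Euler class\\ of foliations on closed Riemannian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a transversely oriented codimension one foliation of a closed oriented Riemannian 3-manifold $M^3$ without nonseparating spheres, and let the mean curvature of its leaves satisfy $|H|\le H_0$. We prove that
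$\|e(\F)\|_{L^2}\le \frac1{2\pi}\|R^-\|_{L^2}+CH_0^2\sqrt{\Vol(M^3)}$,
where $R^-$ is the negative part of the scalar curvature and $C$ is an absolute constant. No bound on the injectivity radius or on the sectional curvature is needed. The coefficient $\frac1{2\pi}$ and the quadratic growth in $H_0$ are optimal, and no inequality of this form holds on a manifold with a nonseparating sphere. On an arbitrary $M^3$ we bound the Euler class pointwise in terms of $H_0$ and the sectional curvature, and show that the foliations with $|H|\le H_0$ realize only finitely many homotopy classes of plane fields.

\medskip
\noindent\emph{Key words:} 3-manifold, foliation, Euler class, mean curvature, scalar curvature.
\end{abstract}

\section{Introduction}

Throughout the paper $(M^3,g)$ is a closed connected oriented Riemannian 3-manifold carrying a smooth transversely oriented codimension one foliation $\F$. We write $e(\F)\in H^2(M^3;\R)$ for the real Euler class of $T\F$, and $H$ for the mean curvature of the leaves (half the sum of the principal curvatures). The scalar curvature of $M^3$ is denoted by $R$, and $R^-=\max\{0,-R\}$.

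A foliation with minimal leaves is taut \cite{Sul}. On an irreducible manifold its Euler class is then bounded by the Thurston norm \cite{Th}, and the inequality of Kronheimer and Mrowka \cite{KM}, in the form given by Stern \cite{St}, yields $\|e(\F)\|_{L^2}\le\frac1{4\pi}\|R^-\|_{L^2}$. Thurston's bound can fail in the presence of Reeb components. D.~Bolotov showed that the Euler class nevertheless stays bounded as long as $H$ does.

\begin{theorem}[\cite{B}]\label{old}
Let $M^3$ be irreducible, with volume at most $V_0$, sectional curvature between $k_0\le 0$ and $K_0$, and injectivity radius at least $i_0$, where $i_0\le\pi/(2\sqrt{K_0})$ if $K_0>0$. If $|H|\le H_0$, then
\begin{equation}\label{oldbound}
\|e(\F)\|_{L^2}\le-\frac3\pi k_0\sqrt{V_0}+\frac{32H_0^2V_0^{3/2}}{3C_0^3}\Lambda
\end{equation}
for certain constants $C_0(i_0,K_0,H_0)$ and $\Lambda(V_0,i_0,k_0)$.
\end{theorem}

The second term in \eqref{oldbound} grows like $H_0^5$, and it blows up as $i_0\to0$. In \cite{B3} this estimate was used to bound the dual Thurston norm of $e(\F)$ on negatively curved manifolds. We prove that the second term needs no geometric data except $H_0$ and the volume.

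\begin{theorem}[Main theorem]\label{main}
There is an absolute constant $C$ with the following property. If $M^3$ contains no nonseparating embedded sphere (for example, if it is irreducible) and $|H|\le H_0$, then
\begin{equation}\label{mainineq}
\|e(\F)\|_{L^2}\le\frac1{2\pi}\|R^-\|_{L^2}+CH_0^2\sqrt{\Vol(M^3)}.
\end{equation}
\end{theorem}

\begin{corollary}
The right-hand side of \eqref{oldbound} can be replaced by $\bigl(-\frac3\pi k_0+CH_0^2\bigr)\sqrt{V_0}$. The only assumptions on the metric needed for this are $R\ge 6k_0$ and $\Vol(M^3)\le V_0$.
\end{corollary}

Theorem \ref{main} is optimal in three respects.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item The coefficient $\frac1{2\pi}$ in \eqref{mainineq} cannot be decreased, whatever $C$ is.
\item On a fixed flat torus, $H_0^2$ cannot be replaced by a function that is $o(H_0^2)$ as $H_0\to\infty$.
\item On every $M^3$ containing a nonseparating sphere, the ratio of $\|e(\F)\|_{L^2}$ to the right-hand side of \eqref{mainineq} is unbounded as $g$ and $\F$ vary.
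\end{enumerate}
\end{proposition}

If we give up a factor of two in the first term, only the boundaries of the Reeb components matter, and the volume disappears as well.

\begin{theorem}\label{tori}
Let $M^3$ contain no nonseparating sphere, and let $\T$ be the union of the tori bounding Reeb components of $\F$. Then, with an absolute constant $C$,
$$
\|e(\F)\|_{L^2}\le\frac1{\pi}\|R^-\|_{L^2}+C\Bigl(\int_{\T}|H|^3\Bigr)^{1/2}.
$$
\end{theorem}

Under a two-sided curvature bound, the topological assumption and the injectivity radius can both be removed from Theorem \ref{old}.

\begin{theorem}\label{any}
Let $M^3$ be arbitrary, with sectional curvature $|K|\le\kappa$, and let $|H|\le H_0$. Then $e(\F)$ is represented by a closed 2-form $\omega$ with $|\omega|\le C(\kappa+H_0^2)$ at every point, where $C$ is an absolute constant. In particular,
$$
\|e(\F)\|_{L^2}\le C(\kappa+H_0^2)\sqrt{\Vol(M^3)}.
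$$
Moreover, for fixed $(M^3,g)$ and $H_0$ the plane fields $T\F$ lie in finitely many homotopy classes.
\end{theorem}

\begin{remark}
Finiteness of the set of real Euler classes was deduced in \cite{B} from Theorem \ref{old}. For taut foliations, finiteness of the set of homotopy classes is a theorem of Kronheimer and Mrowka \cite{KM2}.
\end{remark}

\begin{remark}
As in \cite{B}, we use Stern's inequality and the divergence theorem on Reeb components. Instead of counting these components, we estimate the Thurston norm of their complement. The closest earlier estimates for manifolds with boundary are those of Bray and Stern \cite{BS} and Ambrozio \cite{Amb}. When the boundary is not mean convex, they involve the boundary norm of a harmonic form or the boundary length of a minimal surface. We have no control of these quantities, because different Reeb components may almost touch. Lemma \ref{surface} is designed to avoid them.
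\end{remark}

\begin{remark}
Our proof gives $C<2\cdot10^{14}$ in Theorem \ref{main}; we do not determine the best value. We also do not know whether $H_0^2\sqrt{\Vol(M^3)}$ can be replaced there by $\|H^2\|_{L^2}$.
\end{remark}

\section{Background material}

\subsection{Reeb components}\label{reeb}

A Reeb component is a solid torus bounded by a leaf, all of whose interior leaves are planes. There are finitely many of them (see \cite{B2}), say $W_1,\dots,W_m$, and their interiors are disjoint. Put
$$
T_j=\partial W_j,\qquad \T=\bigcup_jT_j,\qquad \W=\bigcup_jW_j,\qquad N=M^3\setminus\bigcup_j\operatorname{int}W_j .
$$
If two Reeb components share a boundary, then $M^3$ is $S^3$, a lens space or $S^2\times S^1$. If a leaf is a sphere, then $M^3\cong S^2\times S^1$ by Reeb stability. Theorems \ref{main} and \ref{tori} exclude $S^2\times S^1$ and are trivial when $H^2(M^3;\R)=0$. In proving them we may therefore assume that there are no spherical leaves and that the $W_j$ are disjoint. Then $N$ is a compact connected manifold with (possibly empty) boundary $\T$.

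The unit normal field $n$ of $\F$ satisfies $|\Div n|=2|H|$, and along each $T_j$ it points everywhere out of $W_j$ or everywhere into it. If $|H|\le H_0$, the divergence theorem applied to $\phi n$ on each $W_j$ gives, for all smooth $\phi\ge0$,
\begin{equation}\label{trace}
\int_{\T}\phi\le\int_{\W}\bigl(|\nabla\phi|+2H_0\phi\bigr).
\end{equation}

\subsection{Harmonic forms}

The $L^2$-norm of a cohomology class is that of its harmonic representative. For a closed 1-form $\alpha$ put $\langle e(\F),\alpha\rangle=\int_{M^3}\omega\wedge\alpha$, where $\omega$ represents $e(\F)$. Hodge theory and the density of rational classes give
\begin{equation}\label{dual}
\|e(\F)\|_{L^2}=\sup_\alpha\frac{|\langle e(\F),\alpha\rangle|}{\|\alpha\|_{L^2}},
\end{equation}
where $\alpha$ runs over the nonzero harmonic 1-forms with integer periods. Each such form is the differential of a harmonic map $u:M^3\to\R/\Z$.

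\begin{theorem}[Stern \cite{St}]
For a nonconstant harmonic map $u:M^3\to\R/\Z$ and $\alpha=du$,
$$
\int_{\{\alpha\ne0\}}\Bigl(\frac{|\nabla\alpha|^2}{|\alpha|}+R|\alpha|\Bigr)\le4\pi\int_{\R/\Z}\chi(u^{-1}(t))\,dt .
$$
\end{theorem}

The closed form $*\alpha$ has positive integral over each component of a regular level set, so these components do not separate $M^3$. If there are no nonseparating spheres, it follows that
\begin{equation}\label{stern}
\int_{\{\alpha\ne0\}}\frac{|\nabla\alpha|^2}{|\alpha|}\le\|R^-\|_{L^2}\|\alpha\|_{L^2}.
\end{equation}
This inequality is unchanged when $\alpha$ is multiplied by a positive constant.

\subsection{Thurston norm and the relative Euler class}

For a compact oriented surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi\}$ over its components. The Thurston norm $x(z)$ of $z\in H_2(N,\partial N;\Z)$ is the least value of $\chi_-$ on properly embedded oriented surfaces representing $z$.

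The tangent bundle of a torus has a canonical homotopy class of nowhere zero sections, that of the translation invariant ones. Hence a transversely oriented foliation of a compact oriented 3-manifold $Y$ bounded by torus leaves has a relative Euler class $e_Y\in H^2(Y,\partial Y;\Z)$. For a Reeb component this class takes the value $\pm1$ on a meridian disk, since the disk can be chosen with a single tangency, which is a center.

\begin{theorem}[Thurston {\cite[Section 3]{Th}}; see also \cite{Y}]\label{thurston}
Let a smooth transversely oriented foliation of a compact oriented 3-manifold $N$ have no Reeb components and no spherical leaves, and let $\partial N$ consist of torus leaves. Then $|e_N(z)|\le x(z)$ for all $z\in H_2(N,\partial N;\Z)$.
\end{theorem}

\subsection{Area minimizing surfaces}\label{minimal}

Let $\tilde g$ be a smooth metric on $N$ with scalar curvature $\tilde R$. Let $\tilde h$ be the sum of the principal curvatures of $\partial N$, with the sign that makes it positive for a Euclidean ball.

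Every class $z\in H_2(N,\partial N;\Z)$ contains a relative integral cycle of least area. By the interior and free boundary regularity theorems \cite{Fed,Gr}, this cycle is a finite sum $\sum m_i\Sigma_i$. Here the $m_i$ are positive integers, and the $\Sigma_i$ are disjoint smooth connected oriented stable minimal surfaces, properly embedded and orthogonal to $\partial N$. No convexity of $\partial N$ is required, since the minimization is in relative homology.

Let $\Sigma$ be one of the $\Sigma_i$, with Gauss curvature $K_\Sigma$, and let $k$ be the geodesic curvature of $\partial\Sigma$. The second variation formula and the Gauss equation (see \cite{SY,Amb}) give, for all Lipschitz functions $\varphi$,
\begin{equation}\label{stab}
\int_\Sigma\Bigl(|\nabla\varphi|^2+\bigl(K_\Sigma-\tfrac12\tilde R\bigr)\varphi^2\Bigr)+\int_{\partial\Sigma}(k-\tilde h)\varphi^2\ge0 .
\end{equation}
We shall apply this to a conformal metric $\tilde g=\psi^2g$, for which
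\begin{equation}\label{conf}
\psi^2\tilde R=R-4\frac{\Delta\psi}{\psi}+2\frac{|\nabla\psi|^2}{\psi^2},\qquad
\psi\tilde h=h+2\frac{\partial_\nu\psi}{\psi}.
\end{equation}
The right-hand sides refer to $g$. In particular, $\nu$ is the outward $g$-unit normal and $|h|=2|H|$.

\subsection{Hyperbolic surfaces with geodesic boundary}\label{hyp}

Let $(\Sigma,g_0)$ be a compact connected oriented surface of curvature $-1$ with nonempty geodesic boundary. The cut locus of $\partial\Sigma$ is a finite connected graph with geodesic edges and with vertices of valence at least three (see \cite{BE}). This graph and the shortest perpendiculars from its vertices to $\partial\Sigma$ divide $\Sigma$ into quadrilaterals
$$
Q=\{(s,t):0\le s\le\ell,\ 0\le t\le w(s)\},\qquad g_0=dt^2+\cosh^2t\,ds^2,
$$
whose bases $\{t=0\}$ make up $\partial\Sigma$. Put $f=\tanh w$. Since $w(s)$ is the distance from a point of the cut locus to $\partial\Sigma$, the functions $(s,t)\mapsto f(s)$ agree on the common sides of the quadrilaterals. Thus they define a positive Lipschitz function on $\Sigma$. On each base,
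\begin{equation}\label{width}
f''=f,\qquad |f'|\le f,\qquad f(0)\ge\tfrac12,\qquad f(\ell)\ge\tfrac12 .
\end{equation}
Indeed, the upper side of $Q$ lies on a geodesic ultraparallel to the base, so $f$ is a multiple of $\cosh(s-s_0)$ for some $s_0$. In the universal cover a vertex lies at the same distance $w$ from at least three boundary geodesics. It sees them under disjoint angles, each equal to $2\arccos(\tanh w)$. Hence $\tanh w\ge\cos\frac\pi3$ at a vertex.

\section{Preliminary results}

In this section and the next, $M^3$ has no nonseparating spheres, the conventions of Subsection \ref{reeb} are in force, and $\eta_0=10^{-7}$.

\subsection{Removing the Reeb components}

\begin{lemma}\label{top}
Let $\alpha$ be a closed 1-form on $M^3$ with integer periods, and let $z\in H_2(N,\partial N;\Z)$ be dual to $\alpha|_N$. Then $|\langle e(\F),\alpha\rangle|\le2x(z)$.
\end{lemma}

\begin{proof}
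Let $d_j$ be the absolute value of the period of $\alpha$ on the core of $W_j$. The class dual to $\alpha|_{W_j}$ is $\pm d_j$ times that of a meridian disk. Relative Euler numbers add up under gluing along $\T$, so Theorem \ref{thurston} gives
$$
|\langle e(\F),\alpha\rangle|\le|e_N(z)|+\sum_jd_j\le x(z)+\sum_jd_j .
$$
It remains to prove that $\sum d_j\le x(z)$.

Represent $z$ by a surface $S$ with $\chi_-(S)=x(z)$. Cap off the curves of $\partial S$ that bound disks in $\T$, starting with innermost ones. Then join adjacent oppositely oriented curves by annuli in $\T$. At each step push the added piece into the interior of $N$. These operations preserve $z$ and do not increase $\chi_-$. Now $\partial S\cap T_j$ consists of coherently oriented parallel essential curves and is dual to $\alpha|_{T_j}$. Therefore it consists of exactly $d_j$ meridians.

Let $S'$ be a component of $S$ with $q>0$ boundary curves. Attaching $q$ disjoint meridian disks to $S'$ gives a closed embedded surface whose intersection number with some core is nonzero. This surface does not separate $M^3$, so it is not a sphere. Thus $\chi(S')+q\le0$. Summing over such components, we get $\sum d_j\le\chi_-(S)$.
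\end{proof}

\subsection{A lower bound for the area of a stable surface}

If $\tilde R\ge-2$ and $\tilde h\ge0$, then \eqref{stab} with $\varphi=1$ gives $\Area(\Sigma)\ge-2\pi\chi(\Sigma)$. The next lemma reaches the same conclusion when $\tilde h$ is slightly negative in some places, provided that there is a surplus of scalar curvature there. Nothing is assumed about the length of $\partial\Sigma$.

\begin{lemma}\label{surface}
Let $0<\eta\le\eta_0$. Let $\Sigma$ be a compact connected oriented Riemannian surface and $\theta:\Sigma\to[0,1]$ a Lipschitz function. Suppose that for all Lipschitz $\varphi$
\begin{equation}\label{hypo}
\int_\Sigma\Bigl(|\nabla\varphi|^2+\bigl(K_\Sigma+1-\tfrac12\theta^2-16\eta^2|\nabla\theta|^2\bigr)\varphi^2\Bigr)
+\int_{\partial\Sigma}\bigl(k-\eta(1-2\theta^2)\bigr)\varphi^2\ge0 .
\end{equation}
Then $\Area(\Sigma)\ge2\pi\chi_-(\Sigma)$.
\end{lemma}

\begin{proof}
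We may assume that $\chi(\Sigma)<0$. By uniformization (of the double, if $\partial\Sigma\neq\emptyset$), the metric of $\Sigma$ is $y^2g_0$, where $y=e^\sigma$ and $g_0$ is hyperbolic with geodesic boundary. Below, all integrals and gradients refer to $g_0$. The $g_0$-area of $\Sigma$ is $2\pi\chi_-(\Sigma)$.

\smallskip
\emph{Step 1. A family of test functions.}
Since $y^2K_\Sigma=-1-\Delta\sigma$ and $yk=\partial_\nu\sigma$, integration by parts turns \eqref{hypo} into
\begin{multline*}
\int_\Sigma\Bigl(|\nabla\varphi|^2+2\varphi\langle\nabla\varphi,\nabla\sigma\rangle
+\bigl(y^2-1-\tfrac12\theta^2y^2-16\eta^2|\nabla\theta|^2\bigr)\varphi^2\Bigr)\\
\ge\eta\int_{\partial\Sigma}(1-2\theta^2)y\varphi^2 .
\end{multline*}
Take $\varphi=\zeta y^{-1/2}$, where $0<\zeta\le1$ is Lipschitz. Then
$$
|\nabla\varphi|^2+2\varphi\langle\nabla\varphi,\nabla\sigma\rangle
=\frac1y\Bigl(|\nabla\zeta|^2+\zeta\langle\nabla\zeta,\nabla\sigma\rangle-\tfrac34\zeta^2|\nabla\sigma|^2\Bigr)
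\le\frac{4|\nabla\zeta|^2}{3y}.
$$
Using also $\Area(\Sigma)=\int_\Sigma y^2\ge\int_\Sigma\zeta^2y^2$, we obtain
\begin{equation}\label{area}
\Area(\Sigma)\ge\int_\Sigma\zeta^2\Phi+\eta\int_{\partial\Sigma}(1-2\theta^2)\zeta^2,
\end{equation}
where
$$
\Phi=y^2-y+\frac{1-\frac43|\nabla\log\zeta|^2}{y}+\frac{\theta^2y}2+\frac{16\eta^2|\nabla\theta|^2}{y}.
$$
We shall use three elementary inequalities:
$$
y^2-y+\frac1y\ge1+(y-1)^2,\qquad
(y-1)^2+\frac{\theta^2y}4\ge\frac{\theta^2}5,\qquad
\frac{\theta^2y}4+\frac{16\eta^2|\nabla\theta|^2}y\ge2\eta|\nabla(\theta^2)| .
$$
The second one holds because $\theta\le1$ and $(y-1)^2+y/4\ge15/64$. Together they show that
\begin{equation}\label{thick}
\Phi\ge1+\tfrac15\theta^2+2\eta|\nabla(\theta^2)|\qquad\text{where }\nabla\zeta=0 .
\end{equation}
If $\Sigma$ is closed, the choice $\zeta=1$ finishes the proof. So let $\partial\Sigma\ne\emptyset$.

\smallskip
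\emph{Step 2. The choice of $\zeta$.}
In the notation of Subsection \ref{hyp}, put
$$
\delta=10\eta,\qquad\zeta^2=\min\{1,f/\delta\}.
$$
By \eqref{width}, $|\nabla\log\zeta|\le\frac12$. Hence $\Phi\ge y^2-y+\frac2{3y}\ge0$ almost everywhere.

It suffices to show that each quadrilateral $Q$, together with its base, contributes to the right-hand side of \eqref{area} at least its hyperbolic area $\int_0^\ell\sinh w\,ds$. This contribution is $\int_0^\ell I(s)\,ds$, where
$$
I(s)=\zeta(s)^2\Bigl(\int_0^{w(s)}\Phi\cosh t\,dt+\eta\bigl(1-2\theta(s,0)^2\bigr)\Bigr).
$$
Let $J=\{s\in[0,\ell]:f(s)<\delta\}$. It is an interval, possibly empty, because $f$ is convex.

\smallskip
\emph{Step 3. The wide part of $Q$.}
For $s\notin J$ we have $\zeta=1$ and $w\ge\delta$. Since $2\eta/\delta=\frac15$, the fundamental theorem of calculus gives
$$
2\eta\,\theta(s,0)^2\le\int_0^\delta\Bigl(\tfrac15\theta^2+2\eta|\partial_t(\theta^2)|\Bigr)dt .
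$$
By \eqref{thick}, therefore, $I(s)\ge\sinh w(s)+\eta$ for almost all $s\notin J$. This settles the case $J=\emptyset$.

\smallskip
\emph{Step 4. The narrow part of $Q$.}
Suppose that $J\ne\emptyset$. By \eqref{width}, $\int_Jf=\int_Jf''\le2\delta$. On $J$ we have $I\ge-\eta f/\delta$ and $\sinh w\le f/\sqrt{1-\delta^2}$. Consequently,
$$
\int_J(I-\sinh w)\,ds\ge-2\eta-\frac{2\delta}{\sqrt{1-\delta^2}}\ge-23\eta .
$$
On the other hand, $f\ge\frac12$ at both ends of the base and $|(\log f)'|\le1$. Hence $[0,\ell]\setminus J$ has length at least $2\log\frac1{2\delta}\ge2\log(5\cdot10^5)>26$. By Step 3, the integral of $I-\sinh w$ over this set is at least $26\eta$. Thus $\int_0^\ell I\,ds\ge\int_0^\ell\sinh w\,ds$, as required.
\end{proof}

\subsection{Choosing a conformal metric}

\begin{proposition}\label{factor}
Let $0<\eta\le\eta_0$. Let $\rho>0$ and $G\ge0$ be smooth functions on $N$ with $\rho\ge R^-$, and let $b>0$ be a smooth function on $\T$ with $b\ge2|H|$. Then there is a smooth function $\psi>0$ on $N$ such that
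\begin{equation}\label{pair}
|\langle e(\F),\alpha\rangle|\le\frac1\pi\int_N\psi^2|\alpha|
\end{equation}
for every real multiple $\alpha$ of a closed 1-form on $M^3$ with integer periods, and
\begin{equation}\label{energy}
\int_N\bigl(2\psi^4-\psi^2(\psi-G)^2-\rho\psi^2\bigr)
\le64\eta^2\int_N|\nabla G|^2+\int_{\T}\Bigl(\frac{2b^3}{\eta^2}+80\eta G^3\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Consider the boundary value problem
\begin{equation}\label{bvp}
\begin{aligned}
-4\Delta\psi&=\rho\psi-2\psi^3+\psi(\psi-G)^2+64\eta^2|\nabla G|^2\psi^{-1}&&\text{in }N,\\
2\partial_\nu\psi&=(b+4\eta G-\eta\psi)\psi&&\text{on }\T.
\end{aligned}
\end{equation}
Both right-hand sides are smooth for $\psi>0$. They are positive when $\psi$ is a small positive constant and negative when $\psi$ is a large constant. The method of sub- and supersolutions \cite{Am} and elliptic regularity give a smooth solution lying between two such constants.

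Multiply the first equation by $\psi$, integrate by parts, and discard the term $4\int|\nabla\psi|^2$. This gives \eqref{energy}, because the boundary integrand satisfies
$$
2(b+4\eta G-\eta\psi)\psi^2\le\frac{8(b+4\eta G)^3}{27\eta^2}
\le\frac{32}{27}\Bigl(\frac{b^3}{\eta^2}+64\eta G^3\Bigr).
$$

To prove \eqref{pair}, put
$$
\tilde g=\psi^2g,\qquad v=G/\psi,\qquad\theta=\max\{0,1-v\}.
$$
By \eqref{conf} and \eqref{bvp},
$$
\tilde R\ge-2+(1-v)^2+\frac{64\eta^2|\nabla G|^2+2|\nabla\psi|^2}{\psi^4},\qquad
\tilde h\ge\eta(4v-1)\ge\eta(1-2\theta^2).
$$
On $\{v<1\}$ we have $|d\theta|^2_{\tilde g}\le2\psi^{-4}(|\nabla G|^2+|\nabla\psi|^2)$, and so
$$
\tilde R\ge-2+\theta^2+32\eta^2|d\theta|^2_{\tilde g}.
$$
On $\{v\ge1\}$ we have $\tilde R\ge-2$ and $\theta=0$, and the gradient of $\theta$ along any surface vanishes almost everywhere on this set. Hence \eqref{stab} implies \eqref{hypo} for the stable surfaces of Subsection \ref{minimal}.

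By homogeneity we may assume that $\alpha=du$ for a smooth map $u:M^3\to\R/\Z$. Let $z$ be dual to $\alpha|_N$, and let $\sum m_i\Sigma_i$ minimize the $\tilde g$-area in $z$. Almost every level set of $u|_N$ represents $z$. By Lemma \ref{surface} and the coarea formula,
\begin{align*}
2\pi x(z)&\le2\pi\sum_i m_i\chi_-(\Sigma_i)\le\sum_i m_i\Area_{\tilde g}(\Sigma_i)\\
&\le\int_{\R/\Z}\Area_{\tilde g}\bigl(N\cap u^{-1}(t)\bigr)\,dt=\int_N\psi^2|\alpha| .
\end{align*}
Now \eqref{pair} follows from Lemma \ref{top}.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Estimation of the $L^2$-norm of $e(\F)$}

We apply Proposition \ref{factor} with $G^2$ close to the length of a harmonic form $\alpha$. The part of the energy of $\alpha$ that lies inside the Reeb components will absorb the boundary term $80\eta G^3$ in \eqref{energy}.

By continuity we may assume that $H_0>0$. Fix a smooth positive function $\rho\ge R^-$ on $M^3$, and put
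$$
V=\Vol(M^3),\qquad b=2H_0,\qquad
\lambda=\tfrac12\|\rho\|_{L^2}+\eta_0^{-2}b^2\sqrt V,\qquad
\eta=\Bigl(\frac{b^2\sqrt V}{\lambda}\Bigr)^{1/2}.
$$
Then $\eta\le\eta_0$ and $\eta^{-2}b^4V=\eta^2\lambda^2$.

Let $\alpha$ be a positive multiple of a nonzero harmonic form with integer periods, normalized by $\|\alpha\|_{L^2}=\lambda$. For $\varepsilon>0$ put $G=(|\alpha|^2+\varepsilon)^{1/4}$. We have $|\nabla G|^2\le|\nabla\alpha|^2/(4|\alpha|)$ where $\alpha\ne0$, and $\nabla G=0$ elsewhere. Thus, by \eqref{stern},
\begin{equation}\label{G}
\int_{M^3}|\nabla G|^2\le\frac{\lambda^2}2,\qquad\int_{M^3}G^4=\lambda^2+\varepsilon V .
\end{equation}

Let $\psi$ be given by Proposition \ref{factor}. Since $\psi^2(\psi-G)^2\le(\psi^2-G^2)^2$, the integrand on the left of \eqref{energy} is at least
$$
2\psi^2G^2-G^4+\psi^4-\rho\psi^2\ge2\psi^2|\alpha|-G^4-\tfrac14\rho^2 .
$$
As $\frac14\int\rho^2\le\lambda^2$, inequalities \eqref{pair} and \eqref{energy} give
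\begin{equation}\label{almost}
2\pi|\langle e(\F),\alpha\rangle|\le\lambda^2+\int_N\bigl(G^4+64\eta^2|\nabla G|^2\bigr)
+\int_{\T}\Bigl(\frac{2b^3}{\eta^2}+80\eta G^3\Bigr).
\end{equation}
By \eqref{trace} and Young's inequality, the last integral is at most
$$
\int_{\W}\Bigl(\frac{2b^4}{\eta^2}+240\eta G^2|\nabla G|+80\eta bG^3\Bigr)
\le\int_{\W}\Bigl((1+60\eta^2)G^4+120^2\eta^2|\nabla G|^2+\frac{22b^4}{\eta^2}\Bigr).
$$
The sets $N$ and $\W$ have disjoint interiors. Substituting this bound into \eqref{almost} and using \eqref{G}, we get
$$
2\pi|\langle e(\F),\alpha\rangle|\le\lambda^2+(1+60\eta^2)(\lambda^2+\varepsilon V)+7222\,\eta^2\lambda^2 .
$$
Let $\varepsilon\to0$, divide by $2\pi\lambda$, and apply \eqref{dual}:
$$
\|e(\F)\|_{L^2}\le\frac{\lambda+3641\,\eta^2\lambda}{\pi}
=\frac1{2\pi}\|\rho\|_{L^2}+\frac4\pi\bigl(\eta_0^{-2}+3641\bigr)H_0^2\sqrt V .
$$
Letting $\rho$ tend uniformly to $R^-$ proves Theorem \ref{main}. \qed

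\subsection{Estimation by the mean curvature of the tori}

To prove Theorem \ref{tori}, apply Proposition \ref{factor} with $G=0$ and $\eta=\eta_0$. By \eqref{energy}, the number $X=\|\psi^2\|_{L^2(N)}$ satisfies
$$
X^2\le\|\rho\|_{L^2(N)}X+2\eta_0^{-2}\int_{\T}b^3 .
$$
Hence \eqref{dual} and \eqref{pair} give
$$
\pi\|e(\F)\|_{L^2}\le X\le\|\rho\|_{L^2(N)}+\eta_0^{-1}\Bigl(2\int_{\T}b^3\Bigr)^{1/2}.
$$
It remains to let $\rho\to R^-$ and $b\to2|H|$ uniformly. \qed

\section{Optimality of the estimate}

Here we prove Proposition \ref{sharp}.

\subsection{Foliations of the three-dimensional torus}

Let $M^3=S\times\R/\Z$, where $S$ is a 2-torus, and denote the last coordinate by $z$. Choose an annulus in $S$ surrounding a disk, with radial coordinate $r$. Let $\vartheta(r)$ increase from $0$ to $\pi$ across the annulus and be constant near its ends. The form
$$
\cos\vartheta\,dz+\sin\vartheta\,dr,
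$$
extended by $\pm dz$, is integrable and defines a foliation $\F$. Its Gauss map does not depend on $z$ and has degree $\pm1$ on $S$. So $e(\F)$ is pulled back from $S$ and $e(\F)[S]=\pm2$. For every product metric $g_S+dz^2$ it follows that
\begin{equation}\label{prod}
\|e(\F)\|_{L^2}=2\Area(S)^{-1/2}.
\end{equation}

\emph{Proof of part 1.} For small $\delta>0$, assemble $S$ from three pieces: a one-holed hyperbolic torus with geodesic boundary of length $\delta^2$, a flat cylinder of circumference $\delta^2$ and length $1/\delta$, and a round hemisphere. The resulting metric is $C^{1,1}$. It can therefore be smoothed near the two seams with arbitrarily small changes of the area and of $\|R^-\|_{L^2}$.

Let $\vartheta$ vary only in the flat cylinder, with $r$ the arc length and $|\vartheta'|\le4\delta$. Then $2|H|=|\vartheta'\cos\vartheta|\le4\delta$. As $\delta\to0$, we have $\Area(S)\to2\pi$ and $\|R^-\|_{L^2}\to2\sqrt{2\pi}$. By \eqref{prod},
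$$
\frac{\|e(\F)\|_{L^2}}{\|R^-\|_{L^2}}\to\frac1{2\pi},\qquad\text{while}\qquad H_0^2\sqrt{\Vol(M^3)}\to0 .
$$

\emph{Proof of part 2.} Give $M^3=\R^3/\Z^3$ the standard flat metric, and let $\F_m$ be the preimage of $\F$ under the map $p\mapsto mp$. Then $\|e(\F_m)\|_{L^2}=2m^2$, while the maximum of $|H|$ is proportional to $m$. \qed

\subsection{Manifolds with a nonseparating sphere}

\emph{Proof of part 3.} Write $M^3=M'\#(S^2\times S^1)$. Take the boundary connected sum of an open book of $M'$ with the open book of $S^2\times S^1$ that has annular pages and trivial monodromy. In the resulting open book of $M^3$, the page contains an arc that joins two different binding components and near which the monodromy is trivial. The copies of this arc sweep out a sphere $S$. In a neighbourhood $S\times(-1,1)$, with second coordinate $z$, the pages are the level sets of the longitude $\phi$ on $S$.

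Spin the pages around the binding and insert Reeb components. Near $S$, the resulting foliation $\F$ can be defined by a nowhere zero form that equals
$$
f_1(r)\,d\phi+f_2(r)\,dr+f_3(r)\,dz
$$
over a band $\{|r|\le3\}\subset S$, and $\pm dz$ over the two polar caps. Here $f_1$ is nonzero exactly for $|r|<2$, $f_3$ is nonzero exactly for $|r|>2$, and $f_2$ is supported near $r=\pm2$. We take $f_1$ to be the fourth power of a smooth function, so that $|f_1'|\le\mathrm{const}\cdot f_1^{3/4}$. The two caps lie in different Reeb components, and the sign of $f_3$ can be chosen independently in each. Choose $f_3\ge0$. Then near $S$ the form is homotopic to $dz$ through nowhere zero forms, whence $e(\F)[S]=\pm2$.

Let $g_\delta$, $0<\delta\le1$, be a smooth family of metrics of nonnegative curvature on $S$, equal to $dr^2+\delta^2d\phi^2$ on the band and of area $A_\delta=O(\delta)$. In the metric $g_\delta+dz^2$ we have $H=0$ over the caps, and over the band
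$$
2|H|=\Bigl|\frac{d}{dr}\,\frac{f_2}{\sqrt{\delta^{-2}f_1^2+f_2^2+f_3^2}}\Bigr|=O(\delta^{-1/4}).
$$
Indeed, the denominator is bounded away from zero, and $\delta^{-2}f_1|f_1'|\le\mathrm{const}\cdot\delta^{-1/4}(f_1/\delta)^{7/4}$.

Fix a metric on $M^3$ equal to $g_1+dz^2$ near $S$. Cut $M^3$ along $S$ and insert a long cylinder over $S$, foliated by the same $z$-independent form. This does not change the diffeomorphism type of $M^3$. Give the cylinder the metric $g_{\tau(z)}+dz^2$, where $\tau$ decreases from $1$ to $\delta$, equals $\delta$ on an interval of length $L$, and returns to $1$. If the two transitions are slow enough, then $H_0=\max|H|=O(\delta^{-1/4})$, independently of $L$.

For fixed $\delta$ and $L\to\infty$ we have $\|R^-\|_{L^2}=O(1)$ and $\Vol(M^3)=A_\delta L+O(1)$. The Cauchy--Schwarz inequality on the spheres $S\times\{z\}$ gives $\|e(\F)\|_{L^2}^2\ge4L/A_\delta$. Therefore
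$$
\liminf_{L\to\infty}\frac{\|e(\F)\|_{L^2}}{\|R^-\|_{L^2}+H_0^2\sqrt{\Vol(M^3)}}\ge\frac2{H_0^2A_\delta}\ge\mathrm{const}\cdot\delta^{-1/2},
$$
which is unbounded as $\delta\to0$. \qed

\section{Foliations on arbitrary closed 3-manifolds}

Theorem \ref{any} follows from a uniform modulus of continuity for the unit normal $n$. We obtain it by a blow-up argument of the kind used for foliations with leaves of constant mean curvature in \cite{MPR}; compare also \cite{Sol} for minimal foliations. Let $P_\gamma$ denote parallel transport along a path $\gamma$.

\begin{lemma}\label{equi}
For every $0<\delta\le\frac1{100}$ there is $r>0$, depending only on $\delta$, with the following property. If $|K|\le1$ and $|H|\le1$, then $|P_\gamma n(p)-n(q)|<\delta$ for every geodesic segment $\gamma$ from $p$ to $q$ of length at most $r$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of foliated closed manifolds in which a shortest segment violating the conclusion has length $r_i\to0$. Rescale each metric so that this segment has length $1$. Using the exponential map at its initial point, pull the metric and the foliation back to the ball of radius $1/r_i$ in the tangent space. These balls do not collapse, and their curvatures tend to zero. In suitable coordinates a subsequence of the metrics converges to the Euclidean metric of $\R^3$ in $C^1$ on compact sets \cite[Chapter 11]{Pet}. The mean curvatures of the leaves tend uniformly to zero.

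By the choice of $r_i$, the normal $n_i$ turns by at most $\delta$ along geodesic segments of length at most $1$. Hence, on any compact set and for large $i$, the leaf through each point contains a graph of slope at most $\frac1{10}$ over the disk of radius $\frac12$ in its tangent plane. The graph functions solve uniformly elliptic equations in two variables with bounded right-hand sides. So they are uniformly bounded in $C^{1,\beta}$ on smaller disks, for some $\beta>0$ \cite[Theorem 12.4]{GT}.

The leaves through two nearby points are graphs over a common disk, with the same bounds, and they do not cross. Their difference $v\ge0$ therefore satisfies $|\nabla v|\le\mathrm{const}\cdot v^{\beta/(1+\beta)}$ on a smaller disk. Thus the fields $n_i$ are equicontinuous. A subsequence converges locally uniformly to a continuous unit field $n_\infty$ on $\R^3$, with $\Div n_\infty=0$ in the sense of distributions. This field is not constant, since its values at the ends of the limit segment differ by $\delta$.

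Passing to limits of the graphs, we find through every point of $\R^3$ a minimal disk of fixed size orthogonal to $n_\infty$. Two such disks are tangent wherever they meet. They coincide near any common interior point, because locally distinct minimal surfaces have transverse intersections arbitrarily close to it. So the disks fit together into disjoint complete two-sided minimal surfaces filling $\R^3$.

These surfaces are calibrated by $n_\infty$, and hence stable. A complete two-sided stable minimal surface in $\R^3$ is a plane \cite{dCP,FCS}. Disjoint planes are parallel, so $n_\infty$ is constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
If $\kappa+H_0^2=0$, Lemma \ref{equi} applies to every rescaling of $g$. Then $n$ is parallel and $e(\F)=0$. Otherwise rescale $g$ so that $\kappa+H_0^2=1$.

Take $r\le\frac1{10}$ from Lemma \ref{equi} for $\delta=\frac1{100}$. Fix a smooth function $\xi\ge0$ on $[0,\infty)$ that equals $1$ near $0$ and is supported in $[0,r)$. For $p\in M^3$, equip the unit ball $B_p\subset T_pM^3$ with the pulled back metric and normal field, and put
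$$
Y(p)=\int_{B_p}\xi\bigl(d(0,q)\bigr)\,P_{q,0}\,n(q)\,dq,
$$
where $P_{q,0}$ is parallel transport along the short geodesic from $q$ to $0$. For $p'$ near $p$, the vector $Y(p')$ is given by the same integral over $B_p$, with $0$ replaced by the nearby lift of $p'$. So $Y$ is smooth.

The curvature bound controls the volume element and the derivative of parallel transport with respect to its endpoint. Hence $|\nabla Y|$ is bounded by an absolute constant. By Lemma \ref{equi}, $|Y|$ is bounded below by a positive absolute constant, and $\bar n=Y/|Y|$ satisfies $|\bar n-n|\le2\delta$. Thus $\bar n^\perp$ is homotopic to $T\F$, and $|\nabla\bar n|$ is bounded by an absolute constant. By the Gauss equation, the curvature form of the induced connection on $\bar n^\perp$ is bounded by a multiple of $1+|\nabla\bar n|^2$. Divided by $2\pi$, it represents $e(\F)$. Scaling back gives the required form $\omega$.

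Finally, fix $(M^3,g)$ and $H_0$. By Lemma \ref{equi} and the Arzel\`a--Ascoli theorem, the unit normal fields of all foliations with $|H|\le H_0$ form a precompact set in the $C^0$ topology. Unit fields at distance less than $2$ are homotopic, so only finitely many homotopy classes occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H. Amann, \emph{On the existence of positive solutions of nonlinear elliptic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1971), 125--146.

\bibitem{Amb} L. C. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. \textbf{25} (2015), 1001--1017.

\bibitem{B} D. V. Bolotov, \emph{The $L^2$-norm of the Euler class for foliations on closed irreducible Riemannian 3-manifolds}, arXiv:2212.06807.

\bibitem{B2} D. V. Bolotov, \emph{On foliations of bounded mean curvature on closed three-dimensional Riemannian manifolds}, Proc. Int. Geom. Cent. \textbf{16} (2023), no. 2, 173--182.

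\bibitem{B3} D. V. Bolotov, \emph{Dual Thurston norm of Euler classes of foliations on negative curvature 3-manifolds}, arXiv:2506.19098.

\bibitem{BE} B. H. Bowditch and D. B. A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{BS} H. L. Bray and D. L. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.

\bibitem{dCP} M. do Carmo and C. K. Peng, \emph{Stable complete minimal surfaces in $\R^3$ are planes}, Bull. Amer. Math. Soc. (N.S.) \textbf{1} (1979), 903--906.

\bibitem{Fed} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

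\bibitem{Gr} M. Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. \textbf{58} (1987), 295--343.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{Scalar curvature and the Thurston norm}, Math. Res. Lett. \textbf{4} (1997), 931--937.

\bibitem{KM2} P. B. Kronheimer and T. S. Mrowka, \emph{Monopoles and contact structures}, Invent. Math. \textbf{130} (1997), 209--255.

\bibitem{MPR} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Stable constant mean curvature surfaces}, Handbook of Geometric Analysis, No. 1, International Press, 2008, 301--380.

\bibitem{Pet} P. Petersen, \emph{Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

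\bibitem{Sol} B. Solomon, \emph{On foliations of $\R^{n+1}$ by minimal hypersurfaces}, Comment. Math. Helv. \textbf{61} (1986), 67--83.

\bibitem{St} D. L. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. \textbf{122} (2022), 259--269.

\bibitem{Sul} D. Sullivan, \emph{A homological characterization of foliations consisting of minimal surfaces}, Comment. Math. Helv. \textbf{54} (1979), 218--223.

\bibitem{Th} W. P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no. 339, 99--130.

\bibitem{Y} M. Yazdi, \emph{On Thurston's Euler class-one conjecture}, Acta Math. \textbf{225} (2020), 313--368.

\end{thebibliography}

\end{document}
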